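\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\G}{\mathsf G}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathrm g}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\w}{{\bf w}}
\newcommand{\rr}{{\bf r}}
\newcommand{\scal}{\operatorname{scal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Counting homogeneous Einstein metrics by counting monomials]{Counting homogeneous Einstein metrics\\ by counting monomials}
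\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof that the Einstein equations of a compact homogeneous space with $\ell$ pairwise inequivalent isotropy summands have at most $D_{\ell-1}$ isolated complex solutions, counted with multiplicity, where $D_{\ell-1}$ is a central Delannoy number. The proofs by Graev and by Bettiol--Friedman use the Bernstein--Kushnirenko theorem and the volume of a permutohedron. We use neither, and instead estimate the dimension of a space of Laurent polynomials in two ways. Separately, we deduce from B\'ezout's theorem that the bound is attained for generic parameters.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $\g$ is \emph{Einstein} if $\operatorname{Ric}_\g=\lambda\,\g$ for a constant $\lambda$. For invariant metrics on a compact homogeneous space $\G/\mathsf H$, this condition is a system of algebraic equations, and one may ask how many solutions it has. We consider the case $\lambda>0$, and rescale so that $\lambda=1$.

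Suppose the isotropy representation of $\G/\mathsf H$ is a sum of $\ell$ pairwise inequivalent irreducibles. Then $\G$-invariant metrics are parametrized by $\x=(x_1,\dots,x_\ell)\in\RR^\ell_+$, and the Einstein equations are
\begin{equation}\label{eq:system}
 r_i(\x)\coloneqq\frac{b_i}{2x_i}-\frac1{4d_i}\sum_{j,k=1}^\ell L_{ijk}\,\frac{2x_k^2-x_i^2}{x_ix_jx_k}=1,\qquad 1\leq i\leq \ell.
\end{equation}
The parameters ${\bf b}=(b_i)$, ${\bf d}=(d_i)$, and $L=(L_{ijk})$ are recalled in Section~\ref{sec:geom}. We allow them to be arbitrary complex numbers, with $d_i\neq0$ and $L$ symmetric. B\"ohm, Wang, and Ziller~\cite{bwz} conjectured that \eqref{eq:system} has finitely many real solutions whenever it comes from such a space. Our purpose is to give a simpler proof of the following bound, which is the main theorem of Bettiol and Friedman~\cite[Thm.~A]{bf}.

\begin{mainthm}\label{thm:A}
Whatever the parameters ${\bf b}$, ${\bf d}$, and $L$, the multiplicities of the isolated solutions to \eqref{eq:system} in $(\CC^*)^\ell$ add up to at most the central Delannoy number
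\[
 D_{\ell-1}=\sum_{k=0}^{\ell-1}2^k\binom{\ell-1}{k}^2.
\]
In particular, a compact homogeneous space $\G/\mathsf H$ with $\ell$ pairwise inequivalent irreducible isotropy summands has at most $D_{\ell-1}$ isolated $\G$-invariant Einstein metrics with $\lambda=1$.
\end{mainthm}

Here, a solution or a metric is called \emph{isolated} if it is isolated among the complex solutions to \eqref{eq:system}. This is also the sense in which the second assertion is proved in \cite{bf}.

The earlier proofs go through Newton polytopes and the theorems of Kushnirenko~\cite{kus} and Bernstein~\cite{ber}. Graev~\cite{graev07} bounded the number of isolated solutions by the normalized volume of the Newton polytope of scalar curvature. In \cite[\S8]{graev12}, he enclosed this polytope in a permutohedron of normalized volume $D_{\ell-1}$, so the Delannoy bound already appears in his work. Bettiol and Friedman~\cite[\S3]{bf} show, by analyzing faces, that the mixed volume of \eqref{eq:system} equals the normalized volume of that permutohedron, which they evaluate with a formula of Postnikov~\cite{pos}.

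The proof below needs no polytopes and no intersection theory. From solutions of total multiplicity $N$, we construct many linearly independent Laurent polynomials. There cannot be more of them than there are monomials available, and this inequality gives $N\leq D_{\ell-1}$. The only facts quoted are Sard's theorem and the description of multiplicity as a local degree.

The ingredients have a history. Comparing the number of products of the equations with the number of monomials is the idea behind Wooley's elementary proof of B\'ezout's inequality for nonsingular solutions~\cite{woo}; see also \cite{bsvx}. Khovanskii~\cite{kho} related Kushnirenko's theorem to the growth of monomial counts, by way of Hilbert polynomials. Sorting exponents by sign, as we do, is the lattice version of the classical dissection of the difference body of a simplex; cf.~\cite{rs}. Our contribution is to combine these ideas into a direct argument for \eqref{eq:system}.

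We also reprove that the bound is sharp. Let $\scal=\sum_i d_ir_i$ be the scalar curvature and, for nonempty disjoint $S,T\subset\{1,\dots,\ell\}$, let
\[
 \scal_{S,T}(\x)=-\frac14\sum_{k\in S}\,\sum_{i,j\in T}L_{ijk}\,\frac{x_k}{x_ix_j}.
\]

\begin{mainthm}\label{thm:B}
Generic parameters ${\bf b}$, ${\bf d}$, and $L$ satisfy the following conditions:
\begin{enumerate}[\rm (i)]
\item neither $\scal$ nor any $\scal_{S,T}$ has a critical point in $(\CC^*)^\ell$;
\item $2\sum_{i\in S}d_i+\sum_{i\in T}d_i\neq0$ for every partition of $\{1,\dots,\ell\}$ into nonempty sets $S,T$.
\end{enumerate}
Whenever {\rm (i)} and {\rm (ii)} hold, all solutions to \eqref{eq:system} in $(\CC^*)^\ell$ are isolated, and their multiplicities add up to exactly $D_{\ell-1}$.
\end{mainthm}

The $\scal_{S,T}$ are restrictions of $\scal$ to faces of its Newton polytope, so (i) holds if the principal $A$-determinant of $\scal$ is nonzero; see \cite[Chap.~10, \S1]{gkz}. Thus, Theorem~\ref{thm:B} recovers \cite[Thms.~B and~C, Cor.~D]{bf}. Facial criteria of this kind go back to Kushnirenko and Bernstein, and were applied to the Einstein equations by Graev~\cite{graev07,graev14}.

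Section~\ref{sec:geom} recalls where \eqref{eq:system} comes from. Theorem~\ref{thm:A} is proved in Section~\ref{sec:bound}, and Theorem~\ref{thm:B} in Section~\ref{sec:sharp}. The two proofs are independent.

\subsection*{Notation}
We set $n=\ell-1$, $[k]=\{1,\dots,k\}$, $\NN=\{0,1,2,\dots\}$, and ${\bf 1}=(1,\dots,1)$. For ${\bf u}\in\NN^\ell$, we write $|{\bf u}|=u_1+\dots+u_\ell$, and for ${\bf a}\in\ZZ^\ell$, we write $\x^{\bf a}=x_1^{a_1}\cdots x_\ell^{a_\ell}$. Finally, $\rr=(r_1,\dots,r_\ell)\colon(\CC^*)^\ell\to\CC^\ell$, so \eqref{eq:system} reads $\rr(\x)={\bf 1}$.

\section{Homogeneous Einstein metrics}\label{sec:geom}

\subsection{Setup}
Let $Q$ be a bi-invariant metric on the compact Lie group $\G$, and decompose the $Q$-orthogonal complement of $\mathfrak h$ in $\mathfrak g$ into irreducible $\mathsf H$-representations $\mathfrak m_1\oplus\dots\oplus\mathfrak m_\ell$. Set $d_i=\dim\mathfrak m_i$, let $-b_i\,Q|_{\mathfrak m_i}$ be the restriction of the Killing form to $\mathfrak m_i$, and let $L_{ijk}=\sum Q([X,Y],Z)^2$, where $X,Y,Z$ run through $Q$-orthonormal bases of $\mathfrak m_i,\mathfrak m_j,\mathfrak m_k$.

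If the $\mathfrak m_i$ are pairwise inequivalent, the $\G$-invariant metrics are $\g=\sum_i x_i\,Q|_{\mathfrak m_i}$ with $\x\in\RR^\ell_+$, and $\operatorname{Ric}_\g=\sum_i r_i(\x)\,\g|_{\mathfrak m_i}$; see \cite[Lem.~1.1]{ps} and \cite{wz}. So the $\G$-invariant Einstein metrics with $\lambda=1$ are the positive solutions to \eqref{eq:system}, and the second assertion of Theorem~\ref{thm:A} follows from the first.

\subsection{Shape of the equations}
For $p,q\in\NN$, consider the space of Laurent polynomials
\[
 V_{p,q}=\operatorname{span}_\CC\big\{\x^{{\bf u}-{\bf v}} : {\bf u},{\bf v}\in\NN^\ell,\ |{\bf u}|=p,\ |{\bf v}|=q\big\}.
\]
Its elements are homogeneous of degree $p-q$, and $V_{p,q}\cdot V_{p',q'}\subset V_{p+p',q+q'}$. Every monomial of $r_i$ is one variable divided by a product of two; for instance, $1/x_i=x_i/x_i^2$. Hence
\begin{equation}\label{eq:shape}
 r_1,\dots,r_\ell\in V_{1,2}.
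\end{equation}
This is the only property of the $r_i$ used in the proof of Theorem~\ref{thm:A}.

\section{The Delannoy bound}\label{sec:bound}

\subsection{Two estimates for one dimension}
The \emph{multiplicity} of an isolated solution $\z$ to \eqref{eq:system} is $\mu=\dim_\CC\mathcal O_\z/(r_1-1,\dots,r_\ell-1)$, where $\mathcal O_\z$ is the local ring at $\z$. Equivalently, $\mu$ is the local degree of $\rr$ at $\z$: given a sufficiently small ball around $\z$, every regular value of $\rr$ close enough to ${\bf 1}$ has exactly $\mu$ preimages in that ball; see \cite[\S5]{agv}.

Theorem~\ref{thm:A} follows from two statements, proved in Sections~\ref{sub:indep} and \ref{sub:count}.

\begin{proposition}\label{prop:lower}
If some finite set of isolated solutions to \eqref{eq:system} has total multiplicity $N\geq1$, then $\dim V_{m+N-1,\,2m}\geq N\binom{m+n}{n}$ for all $m\in\NN$.
\end{proposition}

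\begin{proposition}\label{prop:count}
For all $p,q\in\NN$, we have $\dim V_{p,q}=\sum_{k=0}^n\binom nk\binom qk\binom{p+n-k}{n-k}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $N$ be the total multiplicity of any nonempty finite set of isolated solutions. By Propositions~\ref{prop:lower} and \ref{prop:count},
\[
 N\binom{m+n}{n}\leq\sum_{k=0}^n\binom nk\binom{2m}{k}\binom{m+N-1+n-k}{n-k}\qquad\text{for all }m\in\NN.
\]
Multiplying by $n!/m^n$ and letting $m\to\infty$, we obtain
\[
 N\leq\sum_{k=0}^n\binom nk\,\frac{2^k\,n!}{k!\,(n-k)!}=D_n.\qedhere
\]
\end{proof}

\subsection{Independent functions}\label{sub:indep}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take disjoint small balls around the given solutions. By Sard's theorem, $\rr$ has regular values $\w\neq{\bf 0}$ arbitrarily close to ${\bf 1}$. For such a $\w$, the balls contain $N$ distinct points $\z_1,\dots,\z_N$ at which $\rr$ equals $\w$ and has invertible Jacobian.

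No two of these points are proportional, because $\rr(t\z_a)=\w/t$. So, for $a\neq c$, there is a linear form that vanishes at $\z_c$ but not at $\z_a$. Multiplying these forms over all $c\neq a$ gives $h_a\in V_{N-1,0}$ such that $h_a(\z_c)\neq0$ if and only if $c=a$. By \eqref{eq:shape}, the $N\binom{m+n}{n}$ products
\[
 h_a\,r_1^{u_1}\cdots r_\ell^{u_\ell},\qquad a\in[N],\quad {\bf u}\in\NN^\ell,\quad |{\bf u}|=m,
\]
lie in $V_{m+N-1,\,2m}$. It remains to show that they are linearly independent.

A nontrivial linear relation among them has the form $\sum_a h_a\cdot(P_a\circ\rr)=0$, with polynomials $P_1,\dots,P_N$ that are not all zero. Among the nonzero ones, let $P_c$ have the least order of vanishing at $\w$, say $\nu\geq0$. Since $\rr$ is a local biholomorphism at $\z_c$, each $P_a\circ\rr$ vanishes at $\z_c$ to the same order as $P_a$ does at $\w$. Therefore, at $\z_c$, the summand with $a=c$ has order exactly $\nu$, while all others have order greater than $\nu$, because $h_a(\z_c)=0$ for $a\neq c$. So the sum cannot be zero.
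\end{proof}

\subsection{Counting monomials}\label{sub:count}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We count the exponents ${\bf a}={\bf u}-{\bf v}$. Their entries add up to $p-q$, so each is determined by $(a_1,\dots,a_n)$. A vector in $\ZZ^n$ arises in this way if and only if its positive entries add up to at most $p$ and its negative entries add up to at least $-q$. These conditions are necessary since $-v_i\leq a_i\leq u_i$. Conversely, if they hold, let $u_i$ and $v_i$ be the positive and negative parts of $a_i$ for $i\in[n]$, and choose $u_\ell$ and $v_\ell$ to complete the totals $p$ and $q$.

Now consider such vectors with exactly $k$ negative entries. There are $\binom nk$ choices for the positions of these entries. Their absolute values are $k$ positive integers with sum at most $q$, which gives $\binom qk$ choices. The other entries are $n-k$ nonnegative integers with sum at most $p$, which gives $\binom{p+n-k}{n-k}$ choices.
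\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{example}
For $\ell=2$, we have $\dim V_{p,q}=p+q+1$, and Proposition~\ref{prop:lower} says that $3m+N\geq N(m+1)$. Already $m=1$ gives $N\leq3=D_1$. For $\ell=3$, the three terms in the proof of Theorem~\ref{thm:A} contribute $1+8+4=13=D_2$.
\end{example}

\section{Sharpness}\label{sec:sharp}

This section uses B\'ezout's theorem on $\PP^n\times\PP^n$; see \cite[Ex.~8.4.2]{ful}. It states that if $2n$ bihomogeneous forms of bidegrees $(\alpha_j,\beta_j)$ have finitely many common zeros, then the number of these zeros, counted with multiplicity, is the coefficient of $s^nt^n$ in $\prod_j(\alpha_js+\beta_jt)$.

We treat the reciprocals $y_i=1/x_i$ as new variables; that is, we pass to the graph of the standard Cremona transformation. Define forms of bidegree $(1,2)$ by
\[
 \Phi(\x,\y)=\sum_i\frac{d_ib_i}2\,x_iy_i^2-\frac14\sum_{i,j,k}L_{ijk}\,x_ky_iy_j,
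 \qquad
 R_i=\frac1{d_i}\left(y_i\frac{\partial\Phi}{\partial y_i}-x_i\frac{\partial\Phi}{\partial x_i}\right).
\]
Write $\x^{-1}=(1/x_1,\dots,1/x_\ell)$. Using the symmetry of $L$, one checks from \eqref{eq:system} that
\begin{equation}\label{eq:grad}
 \Phi(\x,\x^{-1})=\scal(\x),\qquad R_i(\x,\x^{-1})=r_i(\x)=-\frac{x_i}{d_i}\,\frac{\partial\scal}{\partial x_i}(\x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (i) and (ii), and let $Z\subset\PP^n\times\PP^n$ be the scheme defined by
\begin{equation}\label{eq:bihom}
 x_iy_i=x_\ell y_\ell,\qquad R_i(\x,\y)=R_\ell(\x,\y),\qquad i\in[n].
\end{equation}
Let $(\x,\y)$ represent a point of $Z$, and let $\rho$ be the common value of the $R_i(\x,\y)$. We claim that $x_\ell y_\ell\neq0$ and $\rho\neq0$.

Suppose $x_\ell y_\ell=0$. Then $S=\{i:x_i\neq0\}$ and $T=\{i:y_i\neq0\}$ are nonempty and disjoint. Summing $d_iR_i$ over $S$ and over $T$, Euler's identity gives
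\[
 \rho\sum_{i\in S}d_i=-\Phi(\x,\y),\qquad \rho\sum_{i\in T}d_i=2\,\Phi(\x,\y).
\]
If $S\cup T=[\ell]$, then $\rho=0$ by (ii). Otherwise, $\rho=R_i(\x,\y)=0$ for any $i\notin S\cup T$. Define $\z\in(\CC^*)^\ell$ by $z_i=x_i$ on $S$, $z_i=1/y_i$ on $T$, and $z_i=1$ elsewhere. The only terms of $\Phi$ that contribute to the $R_i(\x,\y)$ are the $x_ky_jy_{j'}$ with $k\in S$ and $j,j'\in T$, so
\[
 -z_i\,\frac{\partial\scal_{S,T}}{\partial x_i}(\z)=d_iR_i(\x,\y)=0\qquad\text{for all }i\in[\ell].
\]
This contradicts (i). Hence $x_\ell y_\ell\neq0$, and we may rescale $\y$ so that $\y=\x^{-1}$. Then $\rho\neq0$ by \eqref{eq:grad} and (i), which proves the claim.

On the open set where $x_\ell y_\ell R_\ell\neq0$, the first $n$ equations in \eqref{eq:bihom} cut out the graph of $[\x]\mapsto[\x^{-1}]$ over $\{[\x]\in(\CC^*)^\ell/\CC^*:r_\ell(\x)\neq0\}$. The map $[\x]\mapsto r_\ell(\x)\,\x$ is an isomorphism from the latter set onto the hypersurface $r_\ell=1$ in $(\CC^*)^\ell$, and it turns the other $n$ equations into $r_i=1$, $i\in[n]$. By the claim, $Z$ is therefore isomorphic to the scheme of solutions to \eqref{eq:system}. Being both projective and affine, $Z$ is finite. By B\'ezout's theorem, its length is the coefficient of $s^nt^n$ in $(s+t)^n(s+2t)^n$, which is $\sum_k2^k\binom nk^2=D_n$.

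Finally, we show that (i) holds generically; this is clear for (ii). Let $f$ be $\scal$ or one of the $\scal_{S,T}$. Some parameter enters $f$ only through the coefficient of a single monomial $\x^{\bf a}$. For $\scal$, take $b_1$ and $1/x_1$. For $\scal_{S,T}$, take $L_{iik}$ and $x_k/x_i^2$, with $k\in S$ and $i\in T$. Thus $f=\x^{\bf a}(h-c)$, where $c$ is a nonzero multiple of this parameter and $h$ does not depend on it. As $f$ is homogeneous of degree $-1$, it vanishes at its critical points, so it can only have one if $c$ is a critical value of $h$. By the theorems of Sard and Fubini, the parameters violating (i) form a set of measure zero. This set is constructible by Chevalley's theorem, so it lies in a proper subvariety.
\end{proof}

\end{document}
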